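# Sharp interior regularity for complex and quaternionic Hessian equations, with an application to Hopf manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical Sobolev exponent for interior regularity of the complex and quaternionic $k$-Hessian equations. It is $k(k-1)$ and $2k(k-1)$ respectively, and regularity holds at the endpoint, for Hölder right-hand sides. The proof rests on a finite-difference Laplacian estimate. As an application we find a solvability threshold for the quaternionic Monge–Ampère equation on Hopf manifolds. In particular, that equation is not always smoothly solvable on compact HKT manifolds.

## 1. Introduction

Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, $d=\dim_{\mathbb R}\mathbb K$ and $\mathbb K^n=\mathbb R^N$, with scalars acting on the right. For a real symmetric form $A$, let $\pi A$ be the average of $A(\cdot\, e,\cdot\, e)$ over the unit scalars $e$. This is a $\mathbb K$-Hermitian form, so it has $n$ eigenvalues. For $2\le k\le n$ put
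$$P(A)=\binom nk^{-1}\sigma_k(\pi A),\qquad \Gamma=\{A:\sigma_1(\pi A),\dots,\sigma_k(\pi A)>0\},\qquad F=P^{1/k}.$$
The $k$-Hessian equation is
$$F(D^2u)=f>0. \tag{1}$$
For $k=n$ it is the Monge–Ampère equation.

A *solution* means a continuous viscosity solution. That is, a $C^2$ function $\phi$ touching $u$ from above has $D^2\phi\in\Gamma$ and $F(D^2\phi)\ge f$ at the contact point. One touching from below with $D^2\phi\in\Gamma$ has $F(D^2\phi)\le f$ there.

Solutions can be singular even when $f$ is smooth. The problem is to find the least a priori regularity that excludes singularities. Examples of Pogorelov type suggest the thresholds $u\in C^{1,1-2/k}$ and $\Delta u\in L^p$, where
$$p=\tfrac12\,d\,k(k-1).$$

### Previous results

* **Real equations.** Urbas [U1] treated $k=n$ above both thresholds, and Collins–Mooney [CM] reached the Sobolev endpoint. Urbas [U2] conjectured the exponent $k(k-1)/2$ for general $k$. Lyu [L] recently proved $C^{2,\alpha}$ regularity for $3\le k\le n-1$ when $u\in W^{2,k(k-1)/2}$, or when $u\in C^{1,\beta}$ with $\beta>1-2/k$. For $k=2$, interior regularity needs no such hypothesis [CZZ].
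* **Complex equations, Sobolev scale.** Błocki–Dinew [BD] proved regularity for $k=n$ and exponents strictly above $n(n-1)$. Dinew–Kołodziej [DK] treated general $k$ and exponents above $n(k-1)$. See also [WZ].
* **Complex equations, Hölder scale.** The condition $u\in C^{1,\beta}$ with $\beta>1-2/k$ suffices for Hölder $f$. This is due to Deng, Hu, Huang, Liu, Sheng and Zhang [DH] for $k=n$, and to Jin–Liu–Zhang [JLZ] for real and complex $k$-Hessian equations.

My comparison with the 2026 preprints is based on their abstracts and excerpts.

### New results

Write $m_\varepsilon u(x)$ for the mean of $u$ over the sphere of radius $\varepsilon$ about $x$. All balls are closed, and $0<\alpha<1$.

**Theorem A.** *Let $u$ solve (1) with $f\in C^\alpha_{\rm loc}$. Suppose each point is the centre of a ball $B$ on which one of the following holds:*

*(a) $\Delta u\in L^1(B)$ and $\int_B(\Delta u-t)_+=o(t^{1-p})$ as $t\to\infty$;*

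*(b) $\liminf_{\varepsilon\to0}\ \varepsilon^{-2+2/k}\max_B(m_\varepsilon u-u)=0$.*

*Then $u\in C^{2,\alpha}_{\rm loc}$, and $u$ is smooth if $f$ is. Unless $(d,k)=(1,2)$, there are singular solutions with smooth $f$ for which $\int_B(\Delta u-t)_+=O(t^{1-p})$ and $m_\varepsilon u-u=O(\varepsilon^{2-2/k})$.*

Condition (a) holds if $\Delta u\in L^p$. So Theorem A proves the complex and quaternionic forms of Urbas's conjecture, including the endpoint $n(n-1)$ of the Błocki–Dinew theorem. To my knowledge these statements are new.

For $p>1$, condition (a) says that $t^p|B\cap\{\Delta u>t\}|\to0$. This is weaker than $\Delta u\in L^p$, so (a) also improves Lyu's criterion in the real case. Condition (b) covers the little Hölder space at the critical exponent.

Theorem A rests on a criterion at a single scale. Put
$$D_\varepsilon u=2k\,\varepsilon^{-2}(m_\varepsilon u-u),\qquad \tau(A)=\tfrac kN\operatorname{tr}A.$$

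**Theorem B.** *There are $\eta_0,C_*>0$, depending only on $k$ and $\alpha$, with the following property. Let $u$ solve (1) near $B_{4R}$, with $f\ge1$ and $R^\alpha[f]_{C^\alpha(B_{4R})}\le\eta_0$. Suppose that for one $\varepsilon\in(0,R]$ and some $\Lambda$,*
$$D_\varepsilon u\le\Lambda\ \text{ on }B_{2R},\qquad \varepsilon^2\Lambda^k\le\eta_0R^2 .$$
*Then $\tau(D^2u)\le C_*\Lambda$ inside $B_R$. Moreover $\|u\|_{C^{2,\alpha}(B_{R/2})}$ is bounded in terms of $P,\alpha,R,\Lambda,\|f\|_{C^\alpha}$ and $\sup|u|$. The same holds for every hyperbolic polynomial $P$ of the class described in Section 2.*

For the application, take $n\ge2$ and weights $1=w_1\le\dots\le w_n$. Define the quaternionic Hopf manifold
$$M_w=(\mathbb H^n\setminus0)/\langle\gamma\rangle,\qquad \gamma(q)=(2^{w_1}q_1,\dots,2^{w_n}q_n).$$
Given an HKT form $\Omega$ and $f\in C^\infty(M_w)$, one seeks a function $\varphi$ and a constant $b$ with
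$$(\Omega+\partial\partial_J\varphi)^n=e^{f+b}\,\Omega^n,\qquad \Omega+\partial\partial_J\varphi>0,\qquad\sup\varphi=0. \tag{2}$$
Smooth solvability is known on compact hyperkähler manifolds [DS, BGV] and on compact locally conformally hyperkähler manifolds [GV]. The latter include $M_w$ with equal weights.

**Theorem C.**

*(i) If $\sum_{i\ge2}(w_i-2)_+<1$, then (2) has a smooth solution for every HKT form $\Omega$ on $M_w$ and every smooth $f$.*

*(ii) If $\sum_{i\ge2}(w_i-2)>1$, then there are an HKT form $\Omega$ on $M_w$ and a smooth $f$ for which (2) has no smooth solution.*

For weights $(1,w,\dots,w)$ the threshold is therefore exactly $w=2+\frac1{n-1}$. I do not decide the borderline value.

Part (ii) disproves the extension of the Alesker–Verbitsky conjecture to all compact HKT manifolds. The conjecture of [AV] with holomorphically trivial canonical bundle is not affected, because $M_w$ does not satisfy that hypothesis.

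### Method

Bedulli, Gentili and Vezzoni [BGV, Theorem 3.1 and Lemma 4.3] treat the quaternionic operator as a concave function of a projection of the real Hessian. Following [TWWY], a bound on the Laplacian then suffices for regularity. They obtain that bound from the additive test function $\operatorname{tr}_{\hat g}g_\varphi-A\varphi$, with $\hat g$ parallel, so that concavity alone handles the third derivatives.

Our test function is also additive, and the gap between $u$ and a coarser average of $u$ plays a role similar to that of the term $-A\varphi$. We replace the Laplacian by $D_\varepsilon u$, a device going back to Bedford and Taylor and used in [BD]. The sharp Sobolev exponent comes from a cutoff function that is admissible on the set where $D_\varepsilon u$ is large.

## 2. Preliminaries

In Sections 2 and 3, $P$ is any homogeneous polynomial of degree $k\ge2$ on real symmetric $N\times N$ matrices such that:

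* $P(A+sI)=\prod_{i=1}^k(s+\lambda_i(A))$ with all $\lambda_i(A)$ real;
* $\sum_i\lambda_i(A)=\tau(A)$;
* the closure of $\Gamma=\{\lambda_{\min}>0\}$ contains all positive semidefinite matrices.

The Hessian operators of Section 1 have these properties, with the same $\Gamma$.

We use Gårding's theorem [G]. The cone $\Gamma$ is convex, and $F=P^{1/k}$ is concave, hence superadditive, on $\overline\Gamma$. For $Q\in\Gamma$ one has $P(A+sQ)=P(Q)\prod(s+\mu_i)$ with real $\mu_i=\mu_i(A;Q)$. Finally, $A\in\Gamma$ if and only if all $\mu_i>0$.

Let $L_Q$ be the derivative of $F$ at $Q$. By concavity and homogeneity, $L_Q\ge F$ on $\overline\Gamma$ and $L_Q(Q)=F(Q)$.

**Lemma 1.** *Let $A,Q\in\Gamma$.*

1. *If $F(Q)\ge1$ and $\tau(Q)\le T$, then $Q-T^{1-k}I\in\overline\Gamma$.*
2. *If $\tau(A)\ge a\,\tau(Q)$ with $a\ge1$, then $P\big(\frac{A+Q}2\big)\ge\frac{1+a}{2\sqrt a}\sqrt{P(A)P(Q)}$.*
3. *If $F(Q)=1$, $\tau(Q)\le T$ and $X\ge0$, then $\tau(X)/(kT)\le L_Q(X)\le T^{k-1}\tau(X)$.*

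*Proof.* Part 1 follows from $1\le\lambda_{\min}(Q)T^{k-1}$.

For any $X$, the matrix $\mu_{\max}(X;Q)Q-X$ lies in $\overline\Gamma$. Hence $\mu_{\max}(X;Q)\ge\tau(X)/\tau(Q)$. Part 2 now follows from
$$P\Big(\frac{A+Q}2\Big)=\sqrt{P(A)P(Q)}\ \prod_i\frac{1+\mu_i}{2\sqrt{\mu_i}},$$
in which every factor of the product is at least $1$.

For part 3, we have $L_Q(X)=\frac1k\sum\mu_i(X;Q)$ with all $\mu_i\ge0$, which gives the lower bound. By part 1, $T^{k-1}\tau(X)Q-X\in\overline\Gamma$, which gives the upper bound. ∎

**Lemma 2.** *Let $u$ solve (1), and let $\nu$ be a smooth probability density supported in $B_\rho(0)$. If $f\ge c>0$ on $B_\rho(x)$, then $A=D^2(u*\nu)(x)$ lies in $\Gamma$ and $F(A)\ge c$. Also, $u$ is subharmonic.*

*Proof.* For each $Q\in\Gamma$ we have $L_Q(D^2u)\ge f$ in the viscosity sense. By Lemma 1, this operator is the Laplacian in suitable linear coordinates, so the inequality also holds in distributions. Taking $Q=I$ shows that $u$ is subharmonic.

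Convolving gives $L_Q(A)\ge c$ for all $Q\in\Gamma$. If $s\ge0$ and $A+sI\in\Gamma$, the choice $Q=A+sI$ gives $F(A+sI)\ge c$. If $\lambda_{\min}(A)\le0$, letting $s\downarrow-\lambda_{\min}(A)$ is a contradiction. So $A\in\Gamma$, and we may take $s=0$. ∎

The next lemma is the viscosity form of the principle in [TWWY] and [BGV, Theorem 3.1].

**Lemma 3.** *Let $u$ solve (1) in a ball, with $1\le f\in C^\alpha$. If $\tau(D^2u)\le T$ in distributions, then $u\in C^{2,\alpha}$, with interior estimates.*

*Proof.* Enlarge $T$ so that $T>k\sup f$, and put
$$\tilde F=\inf\{L_Q:\ Q\in\Gamma,\ F(Q)=1,\ \tau(Q)\le T\}.$$
This operator is concave, and it is uniformly elliptic by Lemma 1. Clearly $\tilde F(D^2u)\ge f$ in the viscosity sense.

Let $A$ be the Hessian of a function touching $u$ from below at $x$. Then $\tau(A)\le T$. Suppose $\tilde F(A)>f(x)$. The open set $\{X\in\Gamma:F(X)>f(x)\}$ contains $(T/k)I$ but not $A$. So some $A_\theta=(1-\theta)A+\theta(T/k)I$, with $0\le\theta<1$, lies in $\Gamma$ and has $F(A_\theta)=f(x)$. With $Q=A_\theta/f(x)$ we get
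$$f(x)=L_Q(A_\theta)\ge(1-\theta)\tilde F(A)+\theta T/k>f(x),$$
which is impossible. Thus $\tilde F(D^2u)=f$.

The Evans–Krylov and Caffarelli theorems [CC, Theorems 6.6 and 8.1] give $u\in C^{2,\beta}$ for some $\beta>0$, with estimates. At any $x_0$, with $Q=D^2u(x_0)$, we then have
$$L_Q(D^2u(x))=f(x)+O(|x-x_0|^{2\beta}).$$
The pointwise Schauder estimate for the constant-coefficient operator $L_Q$ improves $\beta$ to $\min(2\beta,\alpha)$. Finitely many repetitions finish the proof. ∎

For a continuous subharmonic function $v$ with $\Delta v\in L^1_{\rm loc}$, the divergence theorem gives
$$D_sv(x)=\frac2{s^2}\int_0^s\rho\ \operatorname*{avg}_{B_\rho(x)}\tau(D^2v)\,d\rho. \tag{3}$$
Define $G_sv(x)=2s^{-2}\int_0^s\rho\operatorname{avg}_{B_\rho(x)}v\,d\rho$. For smooth $v$, formula (3) reads $D_sv=\tau(D^2G_sv)$. For subharmonic $v$ we have $v\le G_sv\le m_sv$, and $m_sv$ increases with $s$.

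## 3. A finite-difference Laplacian estimate

**Lemma 4.** *There are $c_0,C_0>0$, depending only on $k$, with the following property. Let $0<\sigma\le1$. Let $u$ solve (1) near $B_{r+2\varepsilon}(x_0)$, with $f\ge1$ and $\operatorname{osc}f\le c_0\sigma^3$ on that ball. Suppose $D_\varepsilon u\le\Lambda$ on $B=B_r(x_0)$, and put*
$$Z=\{x\in B:D_{\varepsilon/2}u(x)\ge\Lambda\}.$$
*Assume one of the following:*

*(i) $r^2\ge C_0\sigma^{-3}\varepsilon^2\Lambda^k$;*

*(ii) there is a smooth $h$ with $|h|\le\sigma/48$ on $B$ and $D^2h-2r^{-2}I\in\overline\Gamma$ on $Z$.*

*Then $D_{\varepsilon/2}u(x_0)\le(1+\sigma)\Lambda$.*

*Proof.* Put $\delta=\varepsilon/2$, $t=\sigma/48$ and $E=\varepsilon^2\Lambda/(2k)$. Let $f_-\ge1$ be the minimum of $f$ on $B_{r+2\varepsilon}(x_0)$. In case (i) put $h=0$. Define
$$Sv=(1-2t)m_\delta v+tG_\delta v+tG_\varepsilon v.$$
On $B$, each of $m_\delta u$, $G_\delta u$, $G_\varepsilon u$ lies between $u$ and $u+E$. Hence, on $B$,
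$$Su-u\le E,\qquad |Su-m_\delta u|\le2tE,\qquad m_\delta u-u=\frac{E}{4\Lambda}D_\delta u,\qquad D_\delta u\le4\Lambda .$$

Suppose $D_\delta u(x_0)>(1+\sigma)\Lambda$. Let $u_\eta$ be a standard mollification of $u$, and set
$$\phi_\eta=Su_\eta+E\big(h-|x-x_0|^2/r^2\big).$$
As $\eta\to0$, the function $\phi_\eta-u$ converges uniformly on $B$. Its limit exceeds $E\big(\frac{1+\sigma}4-3t\big)$ at $x_0$ and is at most $tE$ on $\partial B$. So for small $\eta$, it has its maximum at an interior point $x_\eta$.

Comparing the values at $x_\eta$ and $x_0$ gives
$$D_\delta u(x_\eta)\ge D_\delta u(x_0)-24t\Lambda-o(1).$$
Therefore $\liminf_{\eta\to0} D_\delta u(x_\eta)>(1+\sigma/2)\Lambda$. In particular $x_\eta\in Z$ for small $\eta$.

Let $A_0,A_1,A_2$ be the Hessians at $x_\eta$ of $m_\delta u_\eta$, $G_\delta u_\eta$, $G_\varepsilon u_\eta$. By Lemma 2, they lie in $\Gamma$ and satisfy $F(A_i)\ge f_-$. By (3),
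$$\tau(A_1)=D_\delta u(x_\eta)+o(1),\qquad \tau(A_2)\le\Lambda+o(1).$$
Fix $\eta$ small. Then $\tau(A_1)\ge(1+\sigma/2)\tau(A_2)$, and $Q=(A_1+A_2)/2$ has $\tau(Q)\le3\Lambda$. By Lemma 1 there is $c_1=c_1(k)\in(0,1]$ such that, with $\kappa=c_1\sigma^2/4$,
$$F(Q)\ge(1+4\kappa)f_-,\qquad Q-(3\Lambda)^{1-k}I\in\overline\Gamma .$$

Now write
$$D^2\phi_\eta(x_\eta)=(1-2t)A_0+2t(1-\kappa)Q+\big[\,2t\kappa Q+E(D^2h-2r^{-2}I)\,\big].$$
The bracket lies in $\overline\Gamma$. In case (ii) this holds because $x_\eta\in Z$. In case (i) it holds because $t\kappa(3\Lambda)^{1-k}\ge E/r^2$ when $C_0$ is large. Therefore $D^2\phi_\eta(x_\eta)\in\Gamma$ and
$$F(D^2\phi_\eta(x_\eta))\ge\big[1-2t+2t(1-\kappa)(1+4\kappa)\big]f_-\ge f_-+\frac{c_1\sigma^3}{48}.$$
With $c_0=c_1/50$ this exceeds $f(x_\eta)$. But $\phi_\eta$, minus a constant, touches $u$ from below at $x_\eta$. This is a contradiction. ∎

**Proof of Theorem B.** Put
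$$\varepsilon_j=2^{-j}\varepsilon,\qquad r_j=2^{-j/2}R/4,\qquad\sigma_j=2^{-j\alpha/6},\qquad\Lambda_j=\Lambda\prod_{i<j}(1+\sigma_i).$$
Then $\sum_{j\ge0} r_j<R$, and $\Lambda_j\le C_*\Lambda$ with $C_*=C_*(\alpha)$.

On any ball of radius $r_j+2\varepsilon_j$ inside $B_{4R}$ we have $\operatorname{osc}f\le5\eta_0\sigma_j^3$. Also
$$C_0\sigma_j^{-3}\varepsilon_j^2\Lambda_j^k\le C_0C_*^k\eta_0\,2^{-3j/2}R^2 .$$
So for small $\eta_0$, Lemma 4(i) applies at every step. By induction, $D_{\varepsilon_j}u\le\Lambda_j$ on the ball of radius $2R-\sum_{i<j}r_i$.

Since $D_{\varepsilon_j}u\to\tau(D^2u)$ in distributions, we get $\tau(D^2u)\le C_*\Lambda$ inside $B_R$. Lemma 3 completes the proof. ∎

## 4. Proof of Theorem A

We return to the $k$-Hessian operators. Put $s=d(n-k+1)$, so that $N-s=2p/k$. Below, $J$ ranges over the subsets of $\{1,\dots,n\}$ with $n-k+1$ elements, and $\mathrm{pr}_J$ is the coordinate projection onto $\mathbb K^J\cong\mathbb R^s$.

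**Lemma 5.** *For each $t>0$ there is $a=a(t,n,k,d)>0$ with the following property. Let $Z\subset B_r(x_0)$ be compact, with $|\mathrm{pr}_JZ|\le ar^s$ for all $J$. Then there is a smooth $h$ with $|h|\le t$ on $B_r(x_0)$ and $D^2h-2r^{-2}I\in\Gamma$ on $Z$.*

*Proof.* By scaling, take $r=1$ and $x_0=0$. Let $L$ be a large constant. On $B_2\subset\mathbb K^J$ choose a smooth $g_J>0$ with $g_J\ge L^s$ on $\mathrm{pr}_JZ$ and $\int g_J\le2aL^s$.

By [CNS], the real Monge–Ampère equation $\det D^2h_J=g_J$ has a smooth convex solution on $B_2$ with zero boundary values. Alexandrov's estimate gives $|h_J|\le CLa^{1/s}$. The arithmetic–geometric mean inequality gives $\Delta h_J\ge sL$ on $\mathrm{pr}_JZ$.

Put $h=\sum_Jh_J\circ\mathrm{pr}_J$, and fix a point of $Z$. Each $\pi D^2h_J$ is semipositive and has an eigenvalue at least $L$. Hence
$$\pi D^2h\ge L\sum_J\Pi_J,$$
where $\Pi_J$ is the orthogonal projection onto some $\mathbb K$-line $\ell_J\subset\mathbb K^J$.

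Any such family of lines spans a subspace of dimension at least $k$. Indeed, a subspace of dimension at most $k-1$ meets some $\mathbb K^J$ only in $0$. The set of such families is compact, so the $k$-th largest eigenvalue of $\sum\Pi_J$ is at least some $c=c(n,k,d)>0$.

Thus $\pi D^2h-2I$ has $k$ eigenvalues at least $cL-2$, and the others are at least $-2$. The vector $(1,\dots,1,0,\dots,0)$ with $k$ ones has $\sigma_1,\dots,\sigma_k>0$. So $D^2h-2I\in\Gamma$ once $L$ is large. Fix such an $L$, and then take $a$ small. ∎

Fix a point, taken as the origin. Multiply $u$ by a constant so that $f\ge1$ nearby. Put $\sigma=2^{1/k}-1$. Choose $R$ so small that $B_{5R}\subset B$ and, on $B_{5R}$,
$$f\ge1,\qquad \operatorname{osc}f\le c_0\sigma^3,\qquad R^\alpha[f]_{C^\alpha}\le\eta_0.$$
Under (b), Theorem B applies directly.

Now assume (a). Write $\mu=\tau(D^2u)\ge0$ and
$$\Theta(T)=\sup_{t\ge T}\ t^{p-1}\int_{B_{5R}}(\mu-t)_+ .$$
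Then $\Theta(T)\to0$ as $T\to\infty$.

**Lemma 6.** *Let $\delta\le R$, $\Lambda>0$ and $Z=\{x\in B_{3R}:D_\delta u(x)\ge\Lambda\}$. With $c=2^{-N-3}$, for every $J$,*
$$|\mathrm{pr}_JZ|\le C\,\Theta(c\Lambda)\,(\delta^2\Lambda^k)^{-p/k}.$$

*Proof.* For $i\ge0$ put $\rho_i=2^{-i}\delta$ and $t_i=c\,2^{3i/2}\Lambda$. Let $Z_i$ be the set of $x\in Z$ with $\operatorname{avg}_{B_{\rho_i}(x)}\mu\ge2t_i$.

If $x\in Z$ lay in no $Z_i$, then (3) would give
$$D_\delta u(x)\le\sum_i4^{-i}2^{N+1}t_i<\Lambda.$$
So $Z=\bigcup Z_i$.

Take a maximal disjoint family of balls of radius $\rho_i$ centred in $Z_i$, say $n_i$ of them. Their doubles cover $Z_i$, and
$$n_i\,t_i\,|B_{\rho_i}|\le\int_{B_{5R}}(\mu-t_i)_+\le\Theta(c\Lambda)\,t_i^{1-p}.$$
Using $N-s=2p/k$, we obtain
$$|\mathrm{pr}_JZ|\le C\sum_in_i\rho_i^s\le C\,\Theta(c\Lambda)(\delta^2\Lambda^k)^{-p/k}\sum_i2^{-ip(3/2-2/k)}.$$
The series converges because $k\ge2$. ∎

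**Regularity under (a).** For $\varepsilon\le R$ put
$$\varepsilon_j=2^{-j}\varepsilon,\qquad\Lambda_j=(1+\sigma)^j\max_{B_{3R}}D_\varepsilon u,\qquad\omega_j=\varepsilon_j^2\Lambda_j^k=2^{-j}\omega_0 .$$
Let $j_*$ be the first index with $\omega_j\le\omega_*:=\eta_0R^2$.

Fix $\theta>0$. For $j<j_*$ we have $\Lambda_j\ge(\omega_*/\varepsilon^2)^{1/k}$. So if $\varepsilon$ is small, then $\Theta(c\Lambda_j)\le\theta$ for all these $j$. By Lemma 6, every projection of $\{D_{\varepsilon_{j+1}}u\ge\Lambda_j\}\cap B_{3R}$ has measure at most $C_1\theta\omega_j^{-p/k}$.

Let $a$ be the constant of Lemma 5 for $t=\sigma/48$, and define $r_j$ by $ar_j^s=C_1\theta\omega_j^{-p/k}$. Since $\omega_j>2^{j_*-1-j}\omega_*$, summing a geometric series gives
$$\sum_{j<j_*}r_j\le C\big(\theta\,\omega_*^{-p/k}\big)^{1/s},$$
with $C$ independent of $\varepsilon$ and $j_*$. Choose $\theta$ so that this is at most $R$, and then choose $\varepsilon$.

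By Lemmas 5 and 4(ii) and induction, $D_{\varepsilon_j}u\le\Lambda_j$ on the ball of radius $3R-\sum_{i<j}r_i$, for every $j\le j_*$. At $j=j_*$ the hypotheses of Theorem B hold. So $u\in C^{2,\alpha}$ near the origin. Higher regularity follows from Schauder theory.

**Sharpness.** These are the examples of Pogorelov, Urbas and Błocki, written for all three fields. Let $e=2-2/k$, $x\in\mathbb K$, $y\in\mathbb K^{k-1}$ and $g=1+|x|^2$. Put $u=|y|^eg$, independent of the other $n-k$ variables. For $y\ne0$,
$$\sigma_k(\pi D^2u)=c\,g^{k-2}\big[(e+d-2)\,g\Delta g-e|\nabla g|^2\big],\qquad c>0.$$
If $(d,k)\ne(1,2)$, then $e+d-2>0$. Near $x=0$ the right side is then smooth and positive, and $\pi D^2u$ is semipositive of rank $k$.

At points with $y=0$, no $C^2$ function touches $u$ from above. A function touching from below has nonpositive Hessian on $\{y=0\}$, which has $\mathbb K$-dimension $n-k+1$. Its $\mathbb K$-Hessian therefore has at most $k-1$ positive eigenvalues, so its Hessian is not in $\Gamma$. Thus $u$ is a singular solution.

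Finally, $\Delta u=O(|y|^{-2/k})$ and $u\in C^{1,1-2/k}$ (Lipschitz if $k=2$). These give the two stated bounds. ∎

## 5. Hopf manifolds

### 5.1 Setting

For a real function $u$ on an open subset of $\mathbb H^n$ and $v\in\mathbb H^n$, put
$$Hu(v)=\sum_{e\in\{1,i,j,k\}}D^2u(ve,ve),\qquad u_v=\sum_l\overline{\nabla_{q_l}u}\;v_l\in\mathbb H .$$
Thus $Hu=4\pi D^2u$, and $u_v$ is $\mathbb H$-linear in $v$. The operator $H$ commutes with pullback by $\mathbb H$-affine maps. It satisfies
$$H(\chi\circ u)(v)=\chi'Hu(v)+\chi''|u_v|^2,\qquad H(u\tilde u)(v)=uH\tilde u(v)+\tilde uHu(v)+2\langle u_v,\tilde u_v\rangle .$$
Here $\det$ denotes the product of the $n$ eigenvalues of a Hermitian form, and $F=\det^{1/n}$.

A hyperhermitian metric $g$ is HKT exactly when it is locally of the form $H\rho$ [BS]. After multiplying $\varphi$ by a fixed positive constant, (2) becomes
$$\det(g+H\varphi)=e^{f+b}\det g,\qquad g+H\varphi>0,\qquad \sup\varphi=0. \tag{4}$$
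See [BGV, Lemma 2.1]. We use two known facts about smooth solutions on a compact connected HKT manifold.

* The pair $(\varphi,b)$ is unique [BGV, Section 4].
* $\|\varphi\|_\infty$ is bounded in terms of the HKT structure and an upper bound for $e^{f+b}$ [S].

Define a smooth function $\psi$ on $\mathbb H^n\setminus0$ by $\sum_ie^{-2w_i\psi}|q_i|^2=1$. Then $\psi\circ\gamma=\psi+\log2$.

**Lemma 7.** *$H\psi>0$ and $H\psi(v)\ge2|\psi_v|^2$. In particular, $H\psi$ is an HKT metric on $M_w$.*

*Proof.* Using the weighted dilations, we may assume $\psi(q)=0$, so $|q|=1$. Put $\ell=\sum w_i|q_i|^2\ge1$. Differentiating the defining relation once and twice gives
$$\ell\,\psi_v=\sum_i\bar q_iv_i,\qquad \ell\,H\psi(v)=2|v|^2+2\sum_i|v_i-w_iq_i\psi_v|^2 .$$
Hence $H\psi(v)\ge2|v|^2/\ell\ge2\ell|\psi_v|^2$. ∎

### 5.2 Proof of Theorem C(i)

Use the continuity method with data $tf$, $0\le t\le1$. Openness is standard. The maximum principle bounds $b$, and hence $\varphi$ is bounded. It remains to prove a uniform $C^{2,\alpha}$ estimate.

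By hypothesis we can choose $\beta_1,\dots,\beta_n\in(0,1]$ with
$$\beta_i(w_i-1)<1,\qquad\sum_i(1/\beta_i-1)<1. \tag{5}$$

**Step 1: averages in one variable.** We average with a variable radius, in the manner of Kiselman and Demailly. Fix $i$ and put
$$\beta=\beta_i,\qquad a=\frac{2\beta w_i}{1+\beta}<2,\qquad W=e^{-a\psi}.$$
By Lemma 7, $HW\le-a(1-a/2)W\,H\psi$.

For $h\in\mathbb H$ with $|h|\le\frac12e^{w_i\psi(q)}$, define
$$U(q,h)=\int_{Sp(1)}\varphi(q+e_i\xi h)\,d\xi,\qquad \Phi(q,h)=K|h|^{2\beta}W(q)^{1+\beta},$$
where $e_i$ is the $i$-th basis vector and $d\xi$ is the Haar probability measure. We claim that $U-\varphi\le\Phi$ for a uniform constant $K$.

These functions are invariant under $(q,h)\mapsto(\gamma q,2^{w_i}h)$, and the quotient of their domain is compact. The claim holds at $h=0$. It holds on the outer boundary if $K\ge4\operatorname{osc}\varphi$. If it fails, then $U-\varphi-\Phi$ has an interior maximum at a point with $h\ne0$ and $0\le\psi(q)\le\log2$.

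For $(v,v')\in\mathbb H^n\times\mathbb H$ put $Y=W_v/W$ and $X=h^{-1}v'$. Then
$$\frac{H\Phi(v,v')}{\Phi}=4\beta|X|^2-(1+\beta)|Y|^2+|2\beta X+(1+\beta)Y|^2+(1+\beta)\frac{HW(v)}W .$$
Choose $v'=-hY/2$. The first three terms cancel, so
$$H\Phi(v,v')\le-cK|h|^{2\beta}g(v).$$

For $z\in\mathbb H$ define the $\mathbb H$-linear map $T_zv=v-\frac12e_izW_v/W$. It is invertible for $|z|\le\frac12e^{w_i\psi}$: by scaling it suffices to check this at $\psi=0$, where $|W_v/W|\le2|v|$.

The second derivative test, applied to the vectors $(v,v')$, gives
$$\int T_{\xi h}^*(g+H\varphi)_{q+e_i\xi h}\,d\xi\ \le\ (g+H\varphi)_q-\big(cK|h|^{2\beta}-C|h|^2\big)g_q. \tag{6}$$
Here we expanded $T_z^*g_{q+e_iz}$ at $z=0$. Its linear term averages to zero over $z=\xi h$.

The function $\tilde f=F(g+H\varphi)$ has uniformly bounded derivatives on compact sets, by (4). By concavity and the same Taylor argument, $F$ of the left side of (6) is at least
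$$\int|{\det}_{\mathbb R}T_{\xi h}|^{1/(2n)}\,\tilde f(q+e_i\xi h)\,d\xi\ \ge\ \tilde f(q)-C|h|^2 .$$
Superadditivity of $F$ and (6) now give $K|h|^{2\beta}\le C|h|^2$. This is impossible for large $K$, since $\beta\le1$ and $|h|$ is bounded. The claim follows.

**Step 2: applying Theorem B.** Near a point $q^0$ write $g=H\rho$ and $u=\rho+\varphi$. By Step 1, the mean of $u$ over a small sphere of radius $\delta$ in the $i$-th variable exceeds $u$ by at most $C\delta^{2\beta_i}$.

For small $\kappa>0$ put $\delta_i=\kappa^{1/(2\beta_i)}\le\kappa^{1/2}$, and define
$$\hat u(q)=\lambda\,u\big(q^0+(\delta_1q_1,\dots,\delta_nq_n)\big),\qquad\lambda=C_2\prod_i\delta_i^{-2/n},\qquad R=r_0\kappa^{-1/2}.$$
Then $\hat f=F(D^2\hat u)$ equals $C_2\tilde f/4$ composed with this affine map. Fix $C_2$ large and then $r_0$ small, independently of $\kappa$, so that $\hat f\ge1$ and $R^\alpha[\hat f]_{C^\alpha}\le\eta_0$ on $B_{4R}$.

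The uniform measure on the unit sphere of $\mathbb H^n$ is a mixture of products of uniform measures on spheres of radii at most $1$ in the factors. Averaging one variable at a time gives $D_1\hat u\le\Lambda:=C\lambda\kappa$ on $B_{2R}$. By (5),
$$\Lambda^n/R^2=C\kappa^{\,1-\sum(1/\beta_i-1)}\longrightarrow0\qquad(\kappa\to0).$$
So Theorem B applies with $\varepsilon=1$ and a fixed small $\kappa$. This gives the required uniform $C^{2,\alpha}$ estimate. ∎

### 5.3 Proof of Theorem C(ii)

Take $g=H\psi$. Write $q=(x,y_2,\dots,y_n)$, $m=n-1$ and $S=\sum_{i\ge2}w_i$. The hypothesis says $S>2m+1$. So we can choose $a>2$, $0<\theta<2/m$ and $\delta>0$ with
$$1+(1+\delta)(m+2/\theta)\le2S/a. \tag{7}$$

**Step 1: the data.** For $x\ne0$ put $t=\operatorname{Re}x/|x|$ and $\chi(x)=L+\log(1-t)$, with $\chi=-\infty$ where $t=1$. On $S^3$ one has $\Delta_{S^3}\chi=(1-t)^{-1}-2$. Hence, for a large fixed $L>0$ and all $t<1$,
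$$\Delta\big(|x|^{-a}\chi\big)=|x|^{-a-2}\Big(\frac1{1-t}-2+a(a-2)\chi\Big)\ge|x|^{-a-2}. \tag{8}$$

The set $V=\{x\ne0,\ \chi<-1\}$ is open and nonempty. It is invariant under $\gamma$ and under the group $Sp(1)^m$ acting on the $y_i$ by left multiplication. Choose a smooth $Sp(1)^m$-invariant function $\vartheta\ge0$ on $M_w$, not identically zero, supported in the image of $V$. Define
$$e^f=\vartheta+\epsilon,\qquad0<\epsilon<1.$$
Suppose (4) has a smooth solution. We derive a contradiction for small $\epsilon$. The constants in Steps 2 and 3 are independent of $\epsilon$.

**Step 2: basic bounds.** The operator $\operatorname{tr}_gH$ is elliptic and has no zeroth-order term. So there is a smooth positive measure $d\nu$ with $\int\operatorname{tr}_gH\phi\,d\nu=0$ for all $\phi$. Integrating the arithmetic–geometric mean inequality gives
$$e^{b/n}\int\vartheta^{1/n}d\nu\le\int d\nu.$$
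Thus $e^{b}\le C$ and $e^{f+b}\le C$. By [S], $\operatorname{osc}\varphi\le C$.

For $x\ne0$ put $u=\psi+\varphi$ and $u_0(x)=u(x,0)$. Then $Hu_0\ge0$. By uniqueness, $u$ is radial in each $y_i$. It is also subharmonic in each $y_i$, so
$$u\ge u_0. \tag{9}$$

We have $\psi(x,0)=\log|x|$ and $\psi\ge w_i^{-1}\log|y_i|$. Since $\operatorname{osc}\varphi\le C$, there is a uniform $R$ with
$$u-u_0\ge1\quad\text{outside}\quad\mathcal N=\{|y_i|<R|x|^{w_i}\text{ for all }i\ge2\}. \tag{10}$$

**Step 3: a family of barriers.** For a parameter $z>0$ define
$$\zeta=(z/|x|)^a,\qquad T=Kz^{\theta S}\prod_{i\ge2}|y_i|^{-\theta},\qquad\Psi=\zeta\chi+\zeta^{1+\delta}-T .$$
These are invariant under $(q,z)\mapsto(\gamma q,2z)$. Put $\zeta_0=(L+2)^{-1}$ and $K=R^{m\theta}\zeta_0^{-\theta S/a}$. Then $\Psi\le1-T$ whenever $\zeta\le\zeta_0$, and $T\ge1$ on $\mathcal N$ when $\zeta=\zeta_0$.

We claim that, for small $\epsilon$,
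$$u-u_0\ge\Psi\qquad\text{whenever }0<\zeta\le\zeta_0. \tag{11}$$

Suppose not, and normalize so that $1\le|x|\le2$. For $c>0$, consider the set where $\Psi-(u-u_0)\ge c$. By (9) and (10), on this set $\Psi\ge c$, $q\in\mathcal N$, $\chi>-1$ and $\zeta<\zeta_0$. Moreover $\zeta$ is bounded away from zero and $T\le1$, so each $|y_i|$ is bounded away from zero. The set is therefore compact. Hence $\Psi-(u-u_0)$ attains a positive maximum at an interior point $(q,z)$ where it is smooth, with $q\in\mathcal N\setminus V$.

At that point $\partial_z\Psi=0$ and $\zeta\chi+\zeta^{1+\delta}>0$. Hence
$$\theta S\,T=a\big(\zeta\chi+(1+\delta)\zeta^{1+\delta}\big)\ge a\delta\,\zeta^{1+\delta}. \tag{12}$$

With $z$ fixed, the second derivative test gives $Hu\ge H\Psi+Hu_0\ge H\Psi$. The function $\zeta^{1+\delta}$ is subharmonic in $x$, because $a(1+\delta)>2$. With $X_i=y_i^{-1}v_i$ we have
$$H(-T)(v)=T\Big(2\theta\sum|X_i|^2-\theta^2\Big|\sum X_i\Big|^2\Big).$$
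Together with (8), this gives
$$H\Psi(v)\ge\frac{\zeta}{|x|^2}|v_1|^2+\theta(2-m\theta)\,T\sum_{i\ge2}\frac{|v_i|^2}{|y_i|^2}.$$

Now use $\prod|y_i|^{-2}=(T/K)^{2/\theta}z^{-2S}$, then (12), (7) and $\zeta\le1$:
$$\det Hu\ \ge\ c'\,\zeta\,T^{m+2/\theta}\zeta^{-2S/a}\ \ge\ c''\,\zeta^{\,1+(1+\delta)(m+2/\theta)-2S/a}\ \ge\ c''>0 .$$
On the other hand, $q\notin V$ and $q$ lies in a fixed compact subset of $\mathbb H^n\setminus0$. So
$$\det Hu=e^b\epsilon\det H\psi\le C\epsilon.$$
For small $\epsilon$ this is a contradiction, which proves (11).

**Step 4: the contradiction with smoothness.** Fix such an $\epsilon$. By (7), $\theta S-m\theta a/2>a$. So we can choose $\beta>a/2$ with $\theta S-m\theta\beta>a$. Take $x=-1$ and $y_i=z^\beta$, and let $z\to0$. By (11),
$$u-u_0\ge Lz^a-Kz^{\theta S-m\theta\beta}=(L-o(1))\,z^a .$$
But $u(-1,\cdot)$ is smooth and, by (9), has a minimum at $y=0$. So $u-u_0=O(z^{2\beta})=o(z^a)$. This contradiction proves Theorem C(ii). ∎
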